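\documentclass[11pt]{article}
\usepackage[plain]{fullpage}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\UG}{UG}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{A short proof of Brooks' theorem for variable bidegeneracy,\\ in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gon\c{c}alves, Picasarri-Arrieta, and Reinald extended Brooks' theorem to partitions of a digraph into subdigraphs of prescribed variable bidegeneracy, and showed that these partitions can be found in linear time. Their result contains the versions of Brooks' theorem for list-(di)colouring and for variable degeneracy of graphs and digraphs.

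We give a short proof of the whole result, running time included. We colour all vertices but one greedily, and then move the uncoloured vertex by shifting colours. The main observation is that, in a typical block, one turn around a cycle through the three vertices of Lov\'asz's proof of Brooks' theorem completes the colouring. No ear-decomposition, reduction to two colours, or separate recognition of the exceptional instances is needed.
\end{abstract}

\section{Introduction}

A graph of maximum degree $\Delta$ can be properly coloured with $\Delta+1$ colours, one vertex at a time. Brooks determined when a colour can be saved.

\begin{theorem}[Brooks~\cite{Brooks}]\label{thm:brooks}
Apart from complete graphs and odd cycles, every connected graph of maximum degree $\Delta$ has a proper $\Delta$-colouring.
\end{theorem}

The proof of Lov\'asz~\cite{Lovasz} finds two vertices at distance two whose removal leaves the graph connected, gives them the same colour, and finishes greedily. It runs in linear time, see~\cite{BW}. We show that two such vertices, given \emph{different} colours, also yield a far more general theorem. We first recall the results leading to it.

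\subsection*{Earlier generalisations}

Theorem~\ref{thm:brooks} was extended to list-colourings by Borodin~\cite{BorodinThesis} and by Erd\H{o}s, Rubin, and Taylor~\cite{ERT}, and to partitions into degenerate subgraphs by Borodin~\cite{Borodin} and by Bollob\'as and Manvel~\cite{BM}. Linear-time algorithms in these two settings are due to Skulrattanakulchai~\cite{Sk} and to Corsini {\it et al.}~\cite{Corsini}, respectively. Borodin, Kostochka, and Toft~\cite{BKT} unified the two extensions by letting the degeneracy constraints depend on the vertex.

For digraphs, Brooks' theorem is due to Mohar~\cite{Mohar} and its list version to Harutyunyan and Mohar~\cite{HM}. Bang-Jensen, Schweser, and Stiebitz~\cite{BSS} proved the version for variable degeneracy, with a polynomial-time algorithm.

\subsection*{Variable bidegeneracy and $F$-dicolouring}

Gon\c{c}alves, Picasarri-Arrieta, and Reinald~\cite{GPR} placed all these results in the following framework. Let $D$ be a digraph and let $f=(f^-,f^+):V(D)\to\NN^2$. Then $D$ is \emph{strictly-$f$-bidegenerate} if each of its non-empty subdigraphs $H$ has a vertex $v$ with $d^-_H(v)<f^-(v)$ or $d^+_H(v)<f^+(v)$. Given a sequence $F=(f_1,\ldots,f_s)$ of such functions, an \emph{$F$-dicolouring} of $D$ is a map $V(D)\to[s]=\{1,\ldots,s\}$ in which each colour $c$ induces a strictly-$f_c$-bidegenerate subdigraph. The pair $(D,F)$ is \emph{valid} if $D$ is connected and every vertex $v$ satisfies
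\begin{equation}\label{eq:valid}
\sum_{c=1}^s f_c^-(v)\geq d^-(v)\qquad\text{and}\qquad\sum_{c=1}^s f_c^+(v)\geq d^+(v).\tag{$\star$}
\end{equation}
The role of complete graphs and odd cycles is played by the \emph{hard pairs}, whose definition is recalled in Subsection~\ref{subsec:hard}.

\begin{restatable}[Gon\c{c}alves, Picasarri-Arrieta, Reinald~\cite{GPR}]{theorem}{mainthm}\label{thm:main}
A valid pair $(D,F)$ admits an $F$-dicolouring if and only if it is not hard. Moreover, in time $O(|V(D)|+|A(D)|)$, one can decide whether a valid pair $(D,F)$ is hard and, if it is not, compute an $F$-dicolouring.
\end{restatable}

Throughout, \emph{linear time} refers to this bound, which does not involve the number $s$ of colours.

\subsection*{Our contribution}

We give a new and self-contained proof of Theorem~\ref{thm:main}. The proof in~\cite{GPR} recognises and contracts hard end-blocks, reduces to two colours, and builds a modified ear-decomposition made of a cycle, stars, and paths. It then removes the stars and paths while keeping the pair non-hard, with separate analyses for cycles, complete graphs, and subwheels.

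Instead, we keep all vertices but one coloured. The last vertex $v$ can be coloured unless, for every $c$, it has exactly $f_c^-(v)$ in-neighbours and $f_c^+(v)$ out-neighbours of colour $c$. So it suffices to find two colourings of $D-v$ in which these numbers differ. We obtain the second from the first by shifting colours once around a cycle.

The individual tools are known. Shifting colours goes back at least to Gallai~\cite{Gallai}, and is used in~\cite{BKT,BBSS,BSS}. The closest argument to ours is that of~\cite{BSS}, which treats the case $f_c^-=f_c^+$. It contains counterparts of Lemmas~\ref{lem:extend} and~\ref{lem:shift}, and it splits $F$ at a cut-vertex as we do. It proceeds through eight claims on a minimal counterexample, using the Fan Lemma and Gallai's lemma on chords of even cycles, and it does not give linear time. Lov\'asz's approach has been applied to partitions into forests and independent sets~\cite{AFH}, and recently to counting colourings~\cite{Crane}.

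What we add is a choice of cycle and of initial colouring for which a single turn succeeds, however large the values of $F$ are (Case~4 of Lemma~\ref{lem:block}). We also arrange the splitting at cut-vertices so that one procedure both colours and recognises hard pairs.

Section~\ref{sec:prelim} sets up the notation and deals with hard pairs. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Digraphs are finite and have no loops or parallel arcs, but they may contain \emph{digons}, that is, pairs of opposite arcs. A digraph is \emph{bidirected} if all its arcs lie in digons. Neighbours, walks, paths, cycles, connectivity, and blocks always refer to the underlying simple graph $\UG(D)$. A (di)graph is \emph{biconnected} if it is connected, has at least two vertices, and has no cut-vertex. An \emph{end-block} is a block containing at most one cut-vertex. We write $d(v)=d^-(v)+d^+(v)$, and we use the same letter for $F$ and for its restriction to a subdigraph.

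Vectors are added and compared coordinatewise. For a vertex $v$ and a set $X\subseteq V(D)$, let
\[
\dd_X(v)=\bigl(|N^-(v)\cap X|,\ |N^+(v)\cap X|\bigr).
\]
We shorten this to $\dd(v)$ when $X=V(D)$ and to $\dd_u(v)$ when $X=\{u\}$. The \emph{budget} of $v$ is $F(v)=(f_1(v),\ldots,f_s(v))$, and its \emph{list} is $L(v)=\{c\mid f_c(v)\neq(0,0)\}$. Condition~\eqref{eq:valid} reads $\sum_c f_c(v)\geq\dd(v)$, and $v$ is \emph{tight} if equality holds.

Let $\alpha$ be a colouring of some of the vertices of $D$. The \emph{load} of a vertex $v$ is
\[
\ell^\alpha(v)=(\ell_1^\alpha(v),\ldots,\ell_s^\alpha(v)),\qquad\text{where }\ \ell_c^\alpha(v)=\dd_{\alpha^{-1}(c)}(v).
\]
A \emph{core} of $\alpha$ is a non-empty set $X$ of vertices of one colour $c$ such that $\dd_X(v)\geq f_c(v)$ for all $v\in X$. By definition, $\alpha$ is an $F$-dicolouring of the subdigraph induced by the coloured vertices if and only if it has no core. We then call $\alpha$ a \emph{partial $F$-dicolouring}. In particular, a proper colouring in which each coloured vertex takes a colour from its list is a partial $F$-dicolouring. We use this without further mention.

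\subsection{Hard pairs}\label{subsec:hard}

Following~\cite{GPR}, the \emph{hard pairs} $(D,F)$ are those generated by the four rules below.
\begin{enumerate}[label=$(\roman*)$]
\item \emph{Monochromatic:} $D$ is biconnected and, for some colour $c$, every vertex $v$ has $L(v)=\{c\}$ and $f_c(v)=\dd(v)$.
\item \emph{Bicycle:} $D$ is a bidirected odd cycle and, for two distinct colours $c,c'$, every vertex $v$ has $L(v)=\{c,c'\}$ and $f_c(v)=f_{c'}(v)=(1,1)$.
\item \emph{Complete:} $D$ is a bidirected complete graph, and there are $p_1,\ldots,p_s\in\NN$ with sum $|V(D)|-1$ such that $f_c(v)=(p_c,p_c)$ for all $v$ and $c$.
\item \emph{Join:} $D=D^1\cup D^2$, where $(D^1,F^1)$ and $(D^2,F^2)$ are hard pairs with exactly one common vertex $x$, we have $F(x)=F^1(x)+F^2(x)$, and $F$ agrees with $F^i$ on $D^i-x$ for $i=1,2$.
\end{enumerate}

\subsection{Hard pairs have no dicolouring}

For the easy direction of Theorem~\ref{thm:main}, we use the same argument as~\cite{BSS,GPR}.

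\begin{lemma}\label{lem:hard}
If $(D,F)$ is hard, then every colouring $\alpha:V(D)\to[s]$ has a core.
\end{lemma}
\begin{proof}
We use induction on the construction of $(D,F)$. A vertex coloured outside its list is a core by itself, so assume there is none. In a monochromatic pair, $V(D)$ is then a core. In a bicycle pair, two adjacent vertices have the same colour, and they form a core. In a complete pair, some colour $c$ is used on more than $p_c$ vertices, and these form a core.

In a join, the restriction of $\alpha$ to $D^i$ has a core $X_i$ with respect to $F^i$, for $i=1,2$. If some $X_i$ avoids $x$, it is a core with respect to $F$. Otherwise both sets have colour $\alpha(x)$, and their union is a core because $\dd_{X_1\cup X_2}(x)=\dd_{X_1}(x)+\dd_{X_2}(x)$.
\end{proof}

\section{Solving valid pairs in linear time}\label{sec:proof}

To \emph{solve} a valid pair is to output an $F$-dicolouring or to report, correctly, that the pair is hard. By Lemma~\ref{lem:hard}, it remains to show that every valid pair can be solved in linear time. After fixing the encoding in Subsection~\ref{subsec:data}, we describe our elementary operations in Subsection~\ref{subsec:greedy}. We solve biconnected pairs in Subsection~\ref{subsec:block}, and all others in Subsection~\ref{subsec:final}.

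\subsection{Data structures}\label{subsec:data}

The input is encoded as in~\cite{GPR}. The digraph is given by adjacency lists. The values $f_c(v)$ are stored in a table, where each can be read or updated in constant time, and the non-zero entries of each budget are chained together.

Until Subsection~\ref{subsec:final}, we access budgets and loads only as chains of non-zero entries. With a scratch array indexed by the colours, the load of $v$ is computed in time $O(1+d(v))$, and two chains are compared in time proportional to their total length. Each such operation begins by resetting just the cells it will use. The array is therefore never initialised as a whole, and no cost depends on $s$.

\subsection{Greedy colouring and shifting}\label{subsec:greedy}

In this subsection, $(D,F)$ is a valid pair and $\alpha$ is a partial $F$-dicolouring. An uncoloured vertex $v$ is \emph{blocked} if its load equals its budget, that is, if $\ell^\alpha(v)=F(v)$.

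\begin{lemma}\label{lem:extend}
Let $v$ be an uncoloured vertex.
\begin{enumerate}[label=$(\alph*)$,noitemsep]
\item If $f_c(v)\not\leq\ell_c^\alpha(v)$, then giving colour $c$ to $v$ yields a partial $F$-dicolouring.
\item Such a colour exists unless $v$ is blocked. In time $O(1+d(v))$, we can find one or conclude that $v$ is blocked.
\item If $v$ is blocked, then $v$ is tight and all its neighbours are coloured.
\end{enumerate}
\end{lemma}
\begin{proof}
A new core would contain $v$, which forces $f_c(v)\leq\ell_c^\alpha(v)$. This proves $(a)$. Next, we have
\[
\sum_c\ell_c^\alpha(v)\ \leq\ \dd(v)\ \leq\ \sum_c f_c(v).
\]
If $v$ is blocked, both inequalities are equalities, which is $(c)$. They also show that if $f_c(v)\leq\ell_c^\alpha(v)$ for all $c$, then $v$ is blocked. Finally, any colour of $L(v)$ that appears on no neighbour of $v$ satisfies the condition in $(a)$, so it is enough to try the first $d(v)+1$ colours of $L(v)$. This proves $(b)$.
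\end{proof}

\begin{lemma}\label{lem:greedy}
If the uncoloured vertices induce a connected subdigraph containing a vertex $r$, then $\alpha$ can be extended to an $F$-dicolouring of $D-r$ in linear time.
\end{lemma}
\begin{proof}
Take a spanning tree of this subdigraph rooted at $r$, and treat its other vertices with children before parents. When its turn comes, a vertex has an uncoloured neighbour, so Lemma~\ref{lem:extend} colours it.
\end{proof}

We call this \emph{colouring greedily towards $r$}. When exactly one vertex is uncoloured, we call it the \emph{hole}. A blocked hole can move to any of its neighbours.

\begin{lemma}\label{lem:shift}
Suppose that the hole $v$ is blocked, and let $u$ be a neighbour of $v$. Uncolouring $u$ and giving its colour to $v$ yields an $F$-dicolouring of $D-u$.
\end{lemma}
\begin{proof}
Let $c=\alpha(u)$. Uncolouring $u$ creates no core, and it lowers the load of $v$ in colour $c$ from $f_c(v)$ to $f_c(v)-\dd_u(v)$. As $\dd_u(v)\neq(0,0)$, Lemma~\ref{lem:extend}$(a)$ applies.
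\end{proof}

Let $w_0w_1\ldots w_t$ be a walk starting at the hole. To \emph{move the hole along} this walk, we do the following for $i=0,\ldots,t$. If $w_i$ is not blocked, we colour it and stop, with an $F$-dicolouring of $D$. Otherwise, if $i<t$, we move the hole to $w_{i+1}$ by Lemma~\ref{lem:shift}. Our walks will visit each vertex at most twice, so this takes linear time.

\subsection{Solving blocks}\label{subsec:block}

We need one structural fact, due to Lov\'asz~\cite{Lovasz} (see~\cite{BW} for the running time). We include its standard proof.

\begin{lemma}[Lov\'asz]\label{lem:lovasz}
Let $G$ be a biconnected graph that is neither complete nor a cycle. In linear time, we can find two vertices $x,y$ at distance two such that $G-\{x,y\}$ is connected.
\end{lemma}
\begin{proof}
Let $z$ be a vertex of degree at least three. If $z$ is adjacent to all other vertices, take any two non-adjacent vertices. Otherwise, if $G-z$ is biconnected, take $z$ and a vertex at distance two from it.

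In the remaining case, $G-z$ has two end-blocks $B_1,B_2$. As $G$ has no cut-vertex, each of them contains a neighbour of $z$ that is not a cut-vertex of $G-z$. Call these $x$ and $y$. They are distinct and non-adjacent, since each lies in only one block of $G-z$. As $B_1-x$ and $B_2-y$ are connected, so is $G-\{x,y,z\}$. As $z$ has a third neighbour, so is $G-\{x,y\}$. All this takes linear time, since blocks can be computed in linear time~\cite{Tarjan}.
\end{proof}

\begin{lemma}\label{lem:block}
A valid pair $(D,F)$ with $D$ biconnected can be solved in linear time.
\end{lemma}
\begin{proof}
Let $G=\UG(D)$. We apply the first of the following cases that matches.

\begin{description}
\item[Case 1:] \textit{Some vertex $v$ is not tight.}

Colour greedily towards $v$, then colour $v$ by Lemma~\ref{lem:extend}.

\item[Case 2:] \textit{The lists are not all equal.}

There are adjacent vertices $u,v$ and a colour $c\in L(u)\setminus L(v)$. Give colour $c$ to $u$. Since $D-u$ is connected, we can colour greedily towards $v$. In colour $c$, the load of $v$ is non-zero and its budget is zero. So $v$ is not blocked, and we colour it.

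\item[Case 3:] \textit{The common list has only one colour.}

All vertices are tight, so $(D,F)$ is a monochromatic hard pair.
\end{description}

The common list is non-empty by~\eqref{eq:valid}. From now on it thus contains two colours, say $1$ and $2$.

\begin{description}
\item[Case 4:] \textit{$G$ is neither complete nor a cycle.}

Lemma~\ref{lem:lovasz} gives an induced path $v_0v_1v_2$ such that $G-\{v_0,v_2\}$ is connected. Let $v_2v_3\ldots v_kv_0$ be a shortest path from $v_2$ to $v_0$ in $G-v_1$. Then $k\geq3$, and the only neighbours of $v_0$ on the cycle $C=v_0v_1\ldots v_kv_0$ are $v_1$ and $v_k$.

Give colour $1$ to $v_0$ and colour $2$ to $v_2$, and colour greedily towards $v_k$. Let $c$ be the colour received by $v_1$. Now move the hole along $v_kv_0v_1\ldots v_kv_0$. Suppose that it is blocked at every step. The colours then evolve as follows, where $\circ$ is the hole and $*$ is a colour of no importance.
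\[
\begin{array}{l|cccc}
 & v_k & v_0 & v_1 & v_2\\ \hline
\text{start} & \circ & 1 & c & 2\\
\text{first visit to } v_0 & 1 & \circ & c & 2\\
\text{visit to } v_1 & 1 & c & \circ & 2\\
\text{visit to } v_2 & 1 & c & 2 & \circ\\
\text{return to } v_k & \circ & c & 2 & *\\
\text{second visit to } v_0 & c & \circ & 2 & *
\end{array}
\]
The two neighbours of $v_0$ on $C$ have colours $1,c$ at the first visit and $c,2$ at the second, and nothing changes outside $C$. Whatever $c$ is, the set of neighbours of $v_0$ coloured $1$ has lost one vertex and gained none. So the two loads of $v_0$ differ, and they cannot both equal $F(v_0)$. This contradiction shows that the process stops with an $F$-dicolouring of $D$.

\item[Case 5:] \textit{$G$ is bipartite.}

Output a proper colouring of $G$ with colours $1$ and $2$.
\end{description}

From now on, $G$ is an odd cycle or a complete graph on at least four vertices.

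\begin{description}
\item[Case 6:] \textit{$D$ is not bidirected.}

Some vertex $v$ has two neighbours $u,w$ with $\dd_u(v)\neq\dd_w(v)$. Indeed, otherwise each vertex is a source, a sink, or incident only with digons. The last type passes from a vertex to its neighbours, so it does not occur, as $D$ is connected and not bidirected. The sources and the sinks then form a bipartition of $G$, a contradiction.

It suffices to find two $F$-dicolourings of $D-v$ whose only difference on the neighbours of $v$ is that $u,w$ have colours $1,2$ in one and $2,1$ in the other. The two loads of $v$ then differ, so one of the colourings extends to $v$.

If $G$ is an odd cycle, take the two proper colourings of the path $G-v$ with colours $1$ and $2$. If $G$ is complete, give colour $1$ to $u$ and colour $2$ to $w$, and colour greedily towards $v$. Moving the hole along $vuwv$ either completes the colouring or exchanges the colours of $u$ and $w$.

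\item[Case 7:] \textit{$D$ is bidirected.}

Let $v_1\ldots v_n$ be a Hamiltonian path of $G$. If $G$ is complete, colour greedily towards $v_1$. If $G$ is an odd cycle, colour $G-v_1$ properly with colours $1$ and $2$. Then move the hole along $v_1\ldots v_n$.

For each colour $c$, the number $p_c$ of neighbours of the hole coloured $c$ never changes. In a complete graph, it is the total number of vertices coloured $c$. In an odd cycle, a proper $2$-colouring gives different colours to the two neighbours of the hole, so it is still proper after a move, and $p_1=p_2=1$ throughout.

If the hole is blocked at every step, then $f_c(v_i)=(p_c,p_c)$ for all $i$ and $c$, so $(D,F)$ is a complete or a bicycle hard pair. Otherwise we obtain an $F$-dicolouring.
\end{description}

Each case is carried out in linear time, so it remains to select the case in linear time. The tightness of $v$ is decided by reading at most $d(v)+1$ non-zero entries of $F(v)$. If all vertices are tight, then $|L(v)|\leq d(v)$ for all $v$. For Case~2, we can thus compare every list with a fixed shortest one $L_0$, and look for an edge of $G$ with exactly one end whose list is $L_0$. The other cases, and the vertices $u,v,w$ of Case~6, are found by scanning the adjacency lists.
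\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:final}

We finish by splitting the budget of a cut-vertex $x$ between its two sides. For $b\in(\NN^2)^s$, let $F[b]$ be obtained from $F$ by replacing the budget of $x$ with $b$.

\begin{lemma}\label{lem:glue}
Let $D=D^1\cup D^2$, where $D^1$ and $D^2$ have exactly one common vertex $x$. Let $\alpha$ be an $F$-dicolouring of $D^1-x$ and $\beta$ be an $F[b]$-dicolouring of $D^2$, where $\ell^\alpha(x)+b=F(x)$. Then $\alpha\cup\beta$ is an $F$-dicolouring of $D$.
\end{lemma}
\begin{proof}
Suppose that $\alpha\cup\beta$ has a core $X$, of colour $c$. The set $Y=X\cap V(D^2)$ is non-empty, since $\alpha$ has no core. Every $v\in Y\setminus\{x\}$ has $\dd_Y(v)=\dd_X(v)\geq f_c(v)$. If $x\in Y$, then $\dd_Y(x)\geq\dd_X(x)-\ell_c^\alpha(x)\geq b_c$. So $Y$ is a core of $\beta$ with respect to $F[b]$, a contradiction.
\end{proof}

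We can now prove the main theorem, which we restate.

\mainthm*
\begin{proof}
By Lemma~\ref{lem:hard}, it suffices to solve $(D,F)$ in linear time. If $D$ has a single vertex, either its list contains a colour, which we use, or $(D,F)$ is a complete hard pair. If $D$ is biconnected, we apply Lemma~\ref{lem:block}.

Otherwise, let $B$ be an end-block of $D$ with cut-vertex $x$, and let $D'=D-(V(B)\setminus\{x\})$. The pairs $(B,F)$ and $(D',F)$ are valid. Colouring $B$ greedily towards $x$ gives an $F$-dicolouring $\alpha$ of $B-x$. Let $a=\ell^\alpha(x)$. Since $\sum_c a_c=\dd_{V(B)}(x)$, the pair $(B,F[a])$ is valid, and we solve it by Lemma~\ref{lem:block}.

\begin{description}
\item[Case 1:] \textit{$(B,F[a])$ is hard and $a\leq F(x)$.}

Let $b=F(x)-a$. We have $\sum_c b_c\geq\dd(x)-\dd_{V(B)}(x)=\dd_{V(D')}(x)$, so $(D',F[b])$ is valid, and we solve it recursively. If it is hard, then $(D,F)$ is a join of two hard pairs, hence hard. Otherwise we obtain an $F[b]$-dicolouring $\beta$ of $D'$, and $\alpha\cup\beta$ is an $F$-dicolouring of $D$ by Lemma~\ref{lem:glue}.

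\item[Case 2:] \textit{Case~1 does not apply.}

Colouring $D'$ greedily towards $x$ gives an $F$-dicolouring $\alpha'$ of $D'-x$. No arc joins $B-x$ and $D'-x$, so $\alpha\cup\alpha'$ is an $F$-dicolouring of $D-x$. If $x$ is not blocked, we colour it and are done. Otherwise $\ell^{\alpha'}(x)+a=F(x)$, and in particular $a\leq F(x)$. Hence $(B,F[a])$ is not hard, and Lemma~\ref{lem:block} has returned an $F[a]$-dicolouring $\beta$ of $B$. By Lemma~\ref{lem:glue}, $\alpha'\cup\beta$ is an $F$-dicolouring of $D$.
\end{description}

We finally bound the running time. The blocks of the input digraph are computed once, in linear time~\cite{Tarjan}. They are stored with their own adjacency lists, and treated from the leaves of the block tree towards its root. Computing $\alpha$ and $a$ and solving $(B,F[a])$ takes time $O(|V(B)|+|A(B)|)$, the budget $a$ being supplied as a chain of non-zero entries. There are fewer than $|V(B)|$ such entries, so testing $a\leq F(x)$ and subtracting $a$ from $F(x)$ in the table takes time $O(|V(B)|)$.

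In Case~1 we do not build $D'$: we record $\alpha$ in the output table and pass to the next block. Case~2 takes linear time and makes no recursive call, so it occurs at most once. As the sizes of the blocks sum to $O(|V(D)|+|A(D)|)$, the whole algorithm runs in linear time.
\end{proof}

\end{document}
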